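\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\mcb{{\mathscr B}}
\def\mcc{{\mathscr C}}
\def\mck{{\mathscr K}}
\def\mcs{{\mathscr S}}
\def\mcn{{\mathcal N}}
\def\mbr{{\mathbb R}}
\def\p{\partial}
\def\eps{\epsilon}
\def\la{\lambda}
\def\supp{\operatorname{supp}}
\def\ul{{\mathrm{ul}}}
\def\loc{{\mathrm{loc}}}
\def\sfc{{\mathsf c}}

\begin{document}
\title[The light ray transform of waves]{The light ray transform of wave equation solutions on globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the light ray transform of solutions to wave equations on a slab of a globally hyperbolic spacetime. If the Cauchy surfaces are not compact and the waves travel at the speed of light, or strictly below it, we prove that the transform determines compactly supported Cauchy data with Lipschitz stability. No smallness, symmetry, analyticity, convexity or conjugate point condition is needed. We also prove a support theorem with partial data and find optimal Sobolev exponents. On Minkowski space, the stable determination holds for waves faster than light as well.
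\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a connected manifold without boundary of dimension $n\geq2$. Let $g$ be a smooth Lorentzian metric on $\mbr\times\Sigma$ for which each slice $\mcs_t=\{t\}\times\Sigma$ is a spacelike Cauchy hypersurface. Every globally hyperbolic spacetime has this form \cite{BS}. We work on $M=[0,T]\times\Sigma$ and write $J^\pm$, $I^\pm$ for the causal and chronological futures and pasts with respect to $g$.

A light ray is a null geodesic, parametrized by $t$. The light rays form a manifold $\mcc$, diffeomorphic to the cosphere bundle of $\mcs_0$. Given a smooth, nowhere vanishing complex function $a$ on $\mbr\times\mcc$, the light ray transform is
\begin{equation}\label{eq-X}
Xu(\gamma)=\int_0^T a(t,\gamma)\,u(\gamma(t))\,dt .
\end{equation}
Integration in an affine parameter corresponds to a particular positive $a$.

We apply $X$ to solutions of the Cauchy problem
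\begin{equation}\label{eq-cauchy}
Pu=0,\qquad (u,\p_tu)|_{\mcs_0}=f=(f_1,f_2).
\end{equation}
Here $P$ is a second order operator with smooth complex coefficients. Its principal symbol $p$ is the dual of a Lorentzian metric $g_P$ for which the slices are also spacelike Cauchy hypersurfaces. We call $P$ \emph{luminal} if $g_P$ is conformal to $g$. We call it \emph{subluminal} if all $g_P$-causal vectors are $g$-causal, and those based on $\mcs_0$ are $g$-timelike. For $\p_t^2-c^2\Delta$ on Minkowski space these are the cases $c=1$ and $c<1$.

For a compact set $\mck\subset\mcs_0$, let $\mcn^s(\mck)$ be the space of $f\in H^{s+1}\times H^s$ supported in $\mck$. For such data $Xu$ is supported in a fixed compact set, so its Sobolev norms are defined up to equivalence. We allow them to be infinite. We prove the following.

\begin{theorem}\label{thm-main}
Let $P$ be luminal or subluminal, and suppose that $\mcs_T\not\subset J^+(\mck)$. This holds for every compact $\mck$ if $\Sigma$ is not compact. Then for each $s\in\mbr$ there is $C>0$ such that
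\begin{equation}\label{eq-main}
\|f\|_{\mcn^s}\leq C\|Xu\|_{H^{s+2}(\mcc)},\qquad f\in\mcn^s(\mck).
\end{equation}
In particular, $Xu$ determines $f$ and $u$.
\end{theorem}

The uniqueness comes from a support theorem that uses only part of the rays and does not need compactly supported data.

\begin{theorem}\label{thm-supp}
Let $P$ be luminal or subluminal and $f\in H^{s+1}_\loc\times H^s_\loc$ for some $s$. Let $\mcb\subset\mcs_T$ be open and connected, and suppose that $Xu=0$ on the rays ending in $\mcb$. If $J^-(q)\cap\supp f=\emptyset$ for one point $q\in\mcb$, then $u=0$ in $J^-(\mcb)\cap M$.
\end{theorem}

The exponent $s+2$ in \eqref{eq-main} cannot be lowered in general, even for $n=3$ (Example \ref{ex-conj}). Without conjugate points it can be lowered for $n\leq4$.

\begin{theorem}\label{thm-sharp}
In Theorem \ref{thm-main}, let $P$ be luminal, and suppose that no light ray starting from $\mck$ has a point in $M$ conjugate to its initial point. Then
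\[
\|f\|_{\mcn^s}\leq C\|Xu\|_{H^{s+1+\nu}(\mcc)},\qquad \nu=\min\Big\{1,\frac{n-1}4\Big\}.
\]
\end{theorem}

On Minkowski space this exponent is optimal in every dimension (Example \ref{ex-flat}). Finally, we allow arbitrary wave speeds.

\begin{theorem}\label{thm-any}
Let $P$ be arbitrary, and suppose that $\mcs_T\not\subset J^+(y)$ for each $y\in\mck$. Then the kernel of $f\mapsto Xu$ in $\mcn^s(\mck)$ is finite dimensional and consists of smooth data, and \eqref{eq-main} holds on any closed complement of it. If $g$ is the Minkowski metric on $\mbr^{1+n}$ and $a=1$, the kernel is trivial.
\end{theorem}

The problem was posed by Vasy and Wang \cite{VW}, who were motivated by the integrated Sachs--Wolfe effect \cite{SW}. For $n=3$ and $s\geq0$ they proved \eqref{eq-main} on Minkowski space with a constant speed $c\leq1$, and on small perturbations of it with $c=1$. They expected the result to fail for $c>1$. Theorem \ref{thm-any} shows that it holds.

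Wang \cite{Wa} treated luminal operators with real first order coefficients on Minkowski space in all dimensions, with the exponent $s+n/2$ for $n\geq3$. This agrees with Theorem \ref{thm-sharp} for $n=3$ and is larger for $n\geq4$. (For $n=2$ the arXiv version of \cite{Wa} states $s+3/4$. In view of Example \ref{ex-flat}, this appears to be a misprint for $s+5/4$.) He suggested that stability, and injectivity for sufficiently small supports, should extend to globally hyperbolic manifolds without conjugate points. Theorem \ref{thm-main} needs neither restriction. Chung and Wang \cite{CW} proved a partial data result on Minkowski space for Cauchy data in an annulus. It is of a different kind from Theorem \ref{thm-supp}, and is not contained in it.

The uniqueness proofs in \cite{VW,Wa} rest on the injectivity of the Minkowski transform on all compactly supported functions. On curved spacetimes, such injectivity is known under analyticity or stationarity together with further geometric conditions \cite{St,FIO}. To our knowledge it is open for general smooth metrics. Without a constraint on $u$ the inversion is also unstable, because timelike singularities are invisible \cite{LOSU,BMO}.

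Our proof has two ingredients. First, cutting $u$ off at $t=0$ creates spacelike singularities that carry all of the Cauchy data, whatever the wave speed. To read them we need only the rays near one ray free of conjugate points, and causality supplies such a ray. Second, if $u\neq0$, there is a light ray that touches the causal future of the data from outside. In the luminal case we magnify $u$ near this ray, at points selected by an exponential weight. The metric then converges to its Penrose limit \cite{Pe}, a plane wave on which the transform can be inverted. The first ingredient prevents the magnified solutions from converging to zero.

Averaging over directions to obtain a pseudodifferential system for the data is an idea from \cite{VW}. Exponential weights combined with a parabolic scaling are due to Uhlmann and Vasy \cite{UV,Va}, who use them for the geodesic ray transform under a convexity assumption. The compactness argument is in the spirit of \cite{Si}.

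Theorem \ref{thm-main} is false if the condition on $J^+(\mck)$ or the condition on the speed is simply dropped (Examples \ref{ex-sphere} and \ref{ex-fast}). We do not decide whether the kernel in Theorem \ref{thm-any} vanishes for the remaining operators on curved spacetimes with noncompact $\Sigma$. These include operators whose cones touch the light cones on only part of $\mcs_0$. Nor do we pursue the best exponent for subluminal $P$; for $c<1$ on Minkowski space the proof in \cite{VW} gives $s+3/2$.

Sections \ref{sec-rays} and \ref{sec-cauchy} contain what we need about light rays and the Cauchy problem. In Section \ref{sec-micro} we recover the data modulo smooth terms. Sections \ref{sec-sub} and \ref{sec-lum} prove local uniqueness in the subluminal and luminal cases. Theorems \ref{thm-main}, \ref{thm-supp} and \ref{thm-any} are proved in Section \ref{sec-stable}, and Theorem \ref{thm-sharp} in Section \ref{sec-conj}. The examples are in Section \ref{sec-ex}.

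\section{The geometry of light rays}\label{sec-rays}
Consider coordinates $(t,x)=(t,r,x')$ on a tube around a light ray $\gamma$, where $t$ ranges over a neighborhood of $[0,T]$ and $x$ over a cube $U\subset\mbr^n$ centered at $0$. We call them \emph{adapted} if $\gamma=\{x=0\}$, the gradient of $r$ is null and parallel to $\p_t$, and $dr>0$ on future timelike vectors.

Such coordinates come from the method of characteristics. Take coordinates $(r,x')$ on one slice, with $\gamma$ normal to $\{r=0\}$. Extend them as constants along the rays near $\gamma$ that are normal to the level sets of $r$, and change the sign of $r$ if necessary. This gives adapted coordinates provided the submanifold $\{r=0\}$ of the slice has no focal point on $\gamma([0,T])$. Indeed, for a variation field $J$ of this family, $g(J,\dot\gamma)$ is constant in an affine parametrization. So $J$ can become tangent to $\gamma$ only if it comes from a variation within $\{r=0\}$, and then we have a focal point.

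We use \cite[Theorem 10.51]{ON}: if a point is joined to a spacelike submanifold by a causal curve, then it is also joined to it by a timelike curve, unless the given curve is a normal null geodesic with no focal point before its end.

\begin{lemma}\label{lm-contact}
Let $A\subset\mcs_0$ be closed and let $\mcb\subset\mcs_T$ be open and connected. Suppose that $\mcb$ meets both $J^+(A)$ and its complement. Then there is a light ray $\gamma$ from $A$ to $\mcb$, disjoint from $I^+(A)$ in $M$, with adapted coordinates in which
\begin{equation}\label{eq-contact}
r>0\quad\text{on }(J^+(A)\cap M)\setminus\gamma .
\end{equation}
\end{lemma}
\begin{proof}
By global hyperbolicity $J^+(A)$ is closed. Thus $\mcb\setminus J^+(A)$ is open and has a boundary point in $\mcb$. In a chart near that point we find an open Euclidean ball $D$, disjoint from $J^+(A)$ and with $\overline D\subset\mcb$, and a point $q\in\p D\cap J^+(A)$. Let $\gamma$ be a causal curve from $A$ to $q$. Let $D_\rho\subset D$ be the smaller balls of radius $\rho$ tangent to $\p D$ at $q$.

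The open set $I^+(A)$ does not meet $\overline D$. Hence $\gamma$ is disjoint from $I^+(A)$. By the theorem just quoted, it is a light ray normal to each $\p D_\rho$, with no focal point for $0<t\leq T$.

We claim that $\gamma(0)$ is a focal point for at most $n-1$ values of $\rho$. Work with Jacobi fields orthogonal to $\dot\gamma$, modulo $\dot\gamma$. Let $J_\rho$, $J_{\rho'}$ be nonzero fields that vanish at $t=0$ and belong to $\p D_\rho$, $\p D_{\rho'}$. Their Wronskian is zero. The null second fundamental forms of the two spheres at $q$ differ by a nonzero multiple of $1/\rho-1/\rho'$ times the Euclidean inner product. Evaluating the Wronskian at $t=T$, we see that $J_\rho(T)$ and $J_{\rho'}(T)$ are Euclidean orthogonal in $T_q\p D$ if $\rho\neq\rho'$. They are nonzero, and the claim follows.

Fix any other $\rho$, and construct the coordinates from the signed Euclidean distance $r$ to $\p D_\rho$, taken negative inside. A point of the tube in $M\setminus\gamma$ with $r\leq0$ lies on a ray ending in $\overline{D_\rho}\setminus\{q\}\subset D$. So it is not in $J^+(A)$, which is \eqref{eq-contact}. Points just to the future of $\gamma(0)$ lie in $J^+(A)$, so the null covector $dr$ is positive on future timelike vectors.
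\end{proof}

Let $(\tau,\eta)=(\tau,\sigma,\xi)$ be dual to adapted coordinates. Up to a positive factor, the dual metric is
\begin{equation}\label{eq-metric}
p_g=-\alpha\tau^2-2\tau\sigma+2\tau\,\beta\cdot\xi+Q\xi\cdot\xi ,
\end{equation}
where $\alpha>0$ and the matrix $Q(t,x)$ is positive definite. Put
\[
B(t)=\int_0^tQ(t',0)\,dt' .
\]
For small $(y,\theta)\in\mbr^n\times\mbr^{n-1}$, let $(t,\Gamma(t,y,\theta))$ be the ray through $(0,y)$ whose initial null covector is $(\tau,1,\theta)$ with $\tau$ small. Then $(y,\theta)$ are coordinates on $\mcc$ near $\gamma$, and $\Gamma(t,y,0)=y$. Let $Y(t,\cdot,\theta)$ be the inverse of $\Gamma(t,\cdot,\theta)$, and set
\begin{equation}\label{eq-Phi}
\Phi(t,x,\theta,\eta)=Y(t,x,\theta)\cdot\eta .
\end{equation}

To take the Penrose limit, we introduce $z=(z_1,z')$ by
\[
x=x_0+\delta_\eps z,\qquad \delta_\eps z=(\eps^2z_1,\eps z'),
\]
and substitute $\eps\theta$ for $\theta$. Then $\eps^2p_g$ becomes
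\begin{equation}\label{eq-peps}
p_\eps=-\eps^2\alpha\tau^2-2\tau\sigma+2\eps\tau\,\beta\cdot\xi+Q\xi\cdot\xi ,
\end{equation}
with coefficients evaluated at $(t,x_0+\delta_\eps z)$. Denote the rescaled rays by $\Gamma_\eps$.

\begin{lemma}\label{lm-limit}
\textup{(1)} As $(\eps,x_0)\to0$, we have $p_\eps\to p_0=-2\tau\sigma+Q(t,0)\xi\cdot\xi$ and $\Gamma_\eps\to\Gamma_0$ in $C^\infty$ on compact sets, where
\[
\Gamma_0(t,y,\theta)=y+d(t,\theta),\qquad d(t,\theta)=\big(\tfrac12B(t)\theta\cdot\theta,\,-B(t)\theta\big).
\]
\textup{(2)} In the original coordinates,
\begin{equation}\label{eq-gauss}
\p_\theta\Phi=\tilde B(t,x,\theta)(\xi-\sigma\theta),
\end{equation}
where $\tilde B$ is a smooth matrix with $\tilde B(0,x,\theta)=0$ and $\tilde B(t,0,0)=B(t)$.
\end{lemma}
\begin{proof}
The symbol $p_\eps$ is smooth in $(\eps,x_0)$ up to $\eps=0$, and $\p_\tau p_0=-2\sigma\neq0$ for the covectors in question. So the null bicharacteristics, parametrized by $t$, depend smoothly on $(\eps,x_0)$. For $p_0$ the covector $(\sigma,\xi)=(1,\theta)$ is constant, and $\dot z=(\frac12Q\theta\cdot\theta,-Q\theta)$. This proves (1).

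The rays through a fixed point $(t,x)$ start from the points $Y(t,x,\theta)$. By the Gauss lemma, $\p_\theta Y\cdot(1,\theta)=0$. Writing $Y=(Y_1,Y')$, we get \eqref{eq-gauss} with $\tilde B$ the transpose of $\p_\theta Y'$. By (1), $\eps^{-1}Y'(t,0,\eps\theta)\to B(t)\theta$.
\end{proof}

\section{The Cauchy problem as a source problem}\label{sec-cauchy}
For $f\in H^{s+1}_\loc\times H^s_\loc$, problem \eqref{eq-cauchy} has a unique solution, and $(u,\p_tu)$ is continuous in $t$ with values in the same space \cite[Section 23.2]{Ho3}. In $M$, it is supported in the $g_P$-causal future of $\supp f$. The map $\gamma\mapsto\gamma(t)$ is a submersion onto $\mcs_t$, so \eqref{eq-X} defines a distribution that depends continuously on $f$.

Throughout, $w=1_{[0,T]}(t)u$, so that $Xu=Xw$. In any coordinates of the form $(t,x)$,
\begin{equation}\label{eq-source}
Pw=F_0(x)\delta(t)+F_1(x)\delta'(t)+F_0^T(x)\delta(t-T)+F_1^T(x)\delta'(t-T).
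\end{equation}
If $p_{00}\neq0$ is the coefficient of $\p_t^2$, then
\[
F_1=p_{00}f_1,\qquad F_0=p_{00}f_2+P'f_1,
\]
where $P'$ is a first order differential operator on $\mcs_0$. Similar formulas hold at $t=T$. Thus $F=(F_0,F_1)$ has the same support as $f$, and
\[
\|F\|_s=\|F_0\|_{H^s}+\|F_1\|_{H^{s+1}}
\]
is locally equivalent to $\|f\|_{\mcn^s}$. We also write $F^0=F$. Note that $F_0$ and $F_1$ are obtained by pairing $Pw$ with fixed test functions of $t$. Hence, locally, $\|F\|_{-N-3}\leq C\|w\|_{H^{-N}}$ for $N\geq0$.

We need an energy estimate in uniformly local norms. We let $\|w\|_{H^m_\ul}$ be the supremum of the $H^m$ norms of $w$ multiplied by the translates of a fixed bump function. Below, $P^t$ is the transpose of $P$.

\begin{lemma}\label{lm-energy}
Let $P$ be an operator on $\mbr^{1+n}$ whose coefficients are bounded with all derivatives. Suppose that $p$ is Lorentzian with determinant bounded away from zero, and that $p(dh)\leq-1$ for a linear function $h$. For each integer $k\geq2$ there are $\mu,C>0$, depending only on $k$, $h$ and these bounds, such that
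\[
\|e^{-\mu h}w\|_{H^{1-k}_\ul}\leq C\|e^{-\mu h}Pw\|_{H^{-k}_\ul},\qquad w\in\mathcal E'(\mbr^{1+n}).
\]
\end{lemma}
\begin{proof}
Let $\psi$ be a test function supported in a unit ball at whose center $h=h_0$. Solve $P^tv=\psi$ with $v=0$ for large $h$. Consider the slab $|h-h_0+j|\leq C$, $j=0,1,\dots$. By the usual energy estimates, the $H^k$ norm of $v$ there is at most $Ce^{C_0j}\|\psi\|_{H^{k-1}}$. By finite speed of propagation, its support there is covered by $C(1+j)^n$ unit balls. Therefore
\[
|\langle w,\psi\rangle|=|\langle Pw,v\rangle|\leq C_\mu\sum_{j\geq0}(1+j)^ne^{C_0j}e^{\mu(h_0-j)}\|e^{-\mu h}Pw\|_{H^{-k}_\ul}\|\psi\|_{H^{k-1}} .
\]
Take $\mu>C_0$.
\end{proof}

\section{The microlocal inversion}\label{sec-micro}
We state the result for general curves, so that it applies uniformly along the Penrose limit. Let $\Gamma(t,y,\theta)\in\mbr^n$ be smooth for $t$ near $[0,T]$, $y$ near $0$ and $\theta$ in an open set $\Theta\subset\mbr^{n-1}$. Assume that $\Gamma(0,y,\theta)=y$, and that $\Gamma(t,\cdot,\theta)$ is a diffeomorphism onto its image, with inverse $Y$. Define $\Phi$ by \eqref{eq-Phi}. For $w$ supported in $0\leq t\leq T$ and a nonvanishing weight $a$, let
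\[
Xw(y,\theta)=\int a(t,y,\theta)\,w(t,\Gamma(t,y,\theta))\,dt
\]
in the sense of distributions. Let $P$ be any second order operator with principal symbol $p$. Since $\p_\theta\Phi=0$ at $t=0$, the function $t^{-1}\p_\theta\Phi$ is smooth. We assume:
\begin{enumerate}
\item[(V)] For each $\eta\neq0$ there is $\theta\in\Theta$ such that $p(d_{t,x}\Phi)\neq0$ at $(t,x)=(0,0)$, and $t^{-1}\p_\theta\Phi\neq0$ at $(t,\Gamma(t,0,\theta))$ for all $t\in[0,T]$.
\end{enumerate}

\begin{prop}\label{prop-micro}
Under \textup{(V)} there are compactly supported cutoffs $\chi(x)$, $\chi_1(y,\theta)$ and $\chi_2(t,x)$, with $\chi=1$ near $0$, that have the following property. Suppose that $w$ is supported in $0\leq t\leq T$, and that $Pw=F_0\delta(t)+F_1\delta'(t)$ for $t<T$ near $\supp\chi_2$. Then for all $s\in\mbr$ and $N\geq0$,
\begin{equation}\label{eq-micro}
\|\chi F\|_s\leq C\|\chi_1Xw\|_{H^{s+2}}+C\|\chi_2w\|_{H^{-N}} ,
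\end{equation}
and the left side is finite whenever the right side is. For given $s,N$, the same cutoffs and constant serve for all $(\Gamma,a,P)$ in a $C^\infty$ neighborhood of the given ones.
\end{prop}
\begin{proof}
Fix a unit covector $\eta_0$, and let $\theta_0$ be given by (V). Put $\tau(\theta)=\p_t\Phi(0,0,\theta,\eta_0)$. The second condition in (V) at $t=0$ says that $d\tau(\theta_0)\neq0$. So there are $\theta_1,\theta_2$ near $\theta_0$ that satisfy (V) and have $\tau(\theta_1)\neq\tau(\theta_2)$.

Let $\psi_j\geq0$ have integral one and support near $\theta_j$. Let $\chi_0$ be supported near $y=0$, with $\chi_0(0)=1$. Let $m(\eta)$ be a symbol of order zero, supported in $|\eta|\geq1$ in a small cone around $\eta_0$, and equal to one for large $\eta$ in a smaller cone. Define
\begin{equation}\label{eq-Sj}
\begin{split}
S_j(\eta)&=m(\eta)\iint e^{-iy\cdot\eta}\chi_0(y)\psi_j(\theta)Xw(y,\theta)\,dy\,d\theta
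=\int\langle w,e^{-i\Phi}b\rangle\,d\theta,\\
b&=m(\eta)\,\psi_j(\theta)\,\chi_0(Y)\,a(t,Y,\theta)\,|\det\p_xY| .
\end{split}
\end{equation}
The first expression gives $\|\langle\eta\rangle^{s+2}S_j\|_{L^2}\leq C\|\chi_1Xw\|_{H^{s+2}}$.

If the supports are small, there are $c_0>0$ and $0<\delta<T/2$ such that, on $\supp b$,
\[
|p(d_{t,x}\Phi)|\geq c_0|\eta|^2\ \text{ for }|t|\leq2\delta,\qquad
|\p_\theta\Phi|\geq c_0|t||\eta|\ \text{ for $t$ near }[0,T].
\]
Let $\chi_\sharp(t)$ be supported in $|t|<2\delta$ and equal to one for $|t|\leq\delta$. Integration by parts in $\theta$ shows that $\int e^{-i\Phi}(1-\chi_\sharp)b\,d\theta$ is $O(|\eta|^{-\infty})$, with all derivatives in $(t,x)$. So this part contributes $O(|\eta|^{-\infty})\|\chi_2w\|_{H^{-N}}$ to $S_j$.

For the other part we divide by $P^t$. For any amplitude $\sfc$,
\begin{equation}\label{eq-wkb}
P^t(e^{-i\Phi}\sfc)=e^{-i\Phi}\big(p(d_{t,x}\Phi)\sfc+\mathcal L\sfc+P^t\sfc\big),
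\end{equation}
where $\mathcal L$ is a first order operator in $(t,x)$, homogeneous of degree one in $\eta$. Dividing repeatedly by $p(d_{t,x}\Phi)$, we obtain for any $N'$ a symbol $\sfc$ of order $-2$ such that
\begin{equation}\label{eq-divide}
P^t(e^{-i\Phi}\sfc)=e^{-i\Phi}(\chi_\sharp b+e_{N'}),\qquad e_{N'}\in S^{-N'}.
\end{equation}
It is supported in $\supp\chi_\sharp b$ and has leading term $\chi_\sharp b/p(d_{t,x}\Phi)$. The remainder contributes $O(|\eta|^{N-N'})\|\chi_2w\|_{H^{-N}}$ to $S_j$. Since $\Phi=x\cdot\eta$ at $t=0$, the main term is
\begin{equation}\label{eq-bdry}
\langle Pw,e^{-i\Phi}\sfc\rangle=\int e^{-ix\cdot\eta}\big(\sfc F_0+(i\sfc\,\p_t\Phi-\p_t\sfc)F_1\big)\big|_{t=0}\,dx .
\end{equation}
After integration in $\theta$, this is the Fourier transform of $K_jF=K_j^0F_0+K_j^1F_1$, where $K_j^0\in\Psi^{-2}$ and $K_j^1\in\Psi^{-1}$. Taking $N'$ large, we conclude that $\|K_jF\|_{H^{s+2}}$ is bounded by the right side of \eqref{eq-micro}.

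The principal symbol of the row $K_j$ at $(0,\eta_0)$ is
\[
\int\frac{\psi_j(\theta)\,a(0,0,\theta)}{p(0,0,\tau(\theta),\eta_0)}\,\big(1,\ i\tau(\theta)\big)\,d\theta .
\]
For small $\supp\psi_j$ the two rows are linearly independent, because $\tau(\theta_1)\neq\tau(\theta_2)$. Cover the unit sphere by finitely many of the resulting cones. Together, the rows form a system acting on $(F_0,\langle D\rangle F_1)$ whose principal symbol is injective for $x$ near $0$. A left parametrix gives \eqref{eq-micro} with an additional term $C\|\tilde\chi F\|_{-N-3}$, where $\tilde\chi$ is a cutoff. By Section \ref{sec-cauchy}, this term is bounded by $C\|\chi_2w\|_{H^{-N}}$ for a suitable $\chi_2$.

All choices above are governed by open conditions on compact sets, and the constants involve finitely many derivatives. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lm-V}
Condition \textup{(V)} holds in the following cases.
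\begin{enumerate}
\item The curves are the light rays in adapted coordinates, $\Theta$ is any small neighborhood of $0$, and $P$ is any operator as in \eqref{eq-cauchy}.
\item The curves are $\Gamma_0$ and the principal symbol is $p_0$. Here \textup{(V)} also holds with time reversed and the rays labeled by their position at $t=T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $t^{-1}B(t)$ is invertible on $[0,T]$, so $t^{-1}\tilde B$ is invertible for small $(x,\theta)$. By \eqref{eq-gauss}, the second condition in (V) holds for all small $\theta$ with $\xi\neq\sigma\theta$. On this open dense set, $\theta\mapsto\p_t\Phi(0,0,\theta,\eta)$ has nonzero differential. So we can avoid the two roots of $p(0,0,\cdot,\eta)$. This proves (1).

For $\Gamma_0$ we have $\Phi=(x-d(t,\theta))\cdot\eta$, and
\[
\p_\theta\Phi=B(t)(\xi-\sigma\theta),\qquad p_0(d_{t,x}\Phi)=Q(t,0)(\xi-\sigma\theta)\cdot(\xi-\sigma\theta).
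\]
Any $\theta$ with $\xi\neq\sigma\theta$ will do. Relabeling at $t=T$ only replaces $B(t)$ by $B(t)-B(T)$.
\end{proof}

\section{The local uniqueness: subluminal waves}\label{sec-sub}
In this section and the next, $f\in H^{s+1}_\loc\times H^s_\loc$ for some $s$. We let $\gamma$ be a ray, with adapted coordinates, that has the properties in Lemma \ref{lm-contact} for $A=\supp f$. In particular, $\gamma(0)=(0,0)$ belongs to $\supp F$.

\begin{prop}\label{prop-sub}
If $P$ is subluminal, then $Xu$ does not vanish in any neighborhood of $\gamma$.
\end{prop}
\begin{proof}
Suppose that $Xu=0$ near $\gamma$. By Proposition \ref{prop-micro} and Lemma \ref{lm-V}, $f$ is smooth near $\gamma(0)$, and hence so is $u$.

\textbf{Step 1: Nearby rays leave the support.} A $g_P$-causal curve from $\mcs_0$ is $g$-causal and initially $g$-timelike. So $\supp w\subset A\cup I^+(A)$, and $\supp w$ meets $\gamma$ only at the origin.

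At the origin, $dr$ is positive on all future $g_P$-causal vectors. For small $\kappa>0$, the same is true near the origin for $dh$, where
\[
h=r-\kappa t .
\]
On $A$ we have $h=r>0$ except at the origin. So there is a compact neighborhood $V$ of the origin in which $u$ is smooth, $dh$ is $g_P$-timelike, and
\begin{equation}\label{eq-hpos}
h>0\quad\text{on }(V\cap\supp w)\setminus\{(0,0)\}.
\end{equation}

For small $(y,\theta)$ we have $|\p_t\Gamma|\leq\kappa$. Therefore
\begin{equation}\label{eq-Y1}
Y_1(t,x,\theta)\geq h(t,x),\qquad 0\leq t\leq T .
\end{equation}
It follows that for small $\theta$ the ray $\Gamma(\cdot,0,\theta)$ meets $\supp w$ only at the origin. Inside $V$ this is because $h\leq0$ on the ray. Outside $V$ it is because the ray is close to $\gamma$.

\textbf{Step 2: Inversion with a large parameter.} We repeat the proof of Proposition \ref{prop-micro} with $\eta$ replaced by $\zeta=(\sigma-i\la,\xi)$, $\la\geq0$. Fix $\zeta_0$ on the half sphere $|\zeta|=1$, $\la\geq0$. Formula \eqref{eq-gauss} extends to complex $\sigma$, so $\tau(\theta)=\p_t\Phi(0,0,\theta,\zeta_0)$ takes infinitely many values in each neighborhood of $\theta=0$. Choose small $\theta_1,\theta_2$ such that $\tau(\theta_1)\neq\tau(\theta_2)$ and neither is a root of $p(0,0,\cdot,\zeta_0)$.

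This time we do not average in $\theta$. By Step 1, if $\supp\chi_0$ is small, the rays $\Gamma(\cdot,y,\theta_j)$ with $y\in\supp\chi_0$ meet $\supp w$ only in an arbitrarily small neighborhood of the origin. There $|p(d_{t,x}\Phi)|\geq c_0|\zeta|^2$ for $\zeta$ in a cone around $\zeta_0$. Let $m(\zeta)$ be a cutoff to this cone. Then
\[
0=m(\zeta)\int e^{-iy\cdot\zeta}\chi_0(y)Xw(y,\theta_j)\,dy=\langle w,e^{-i\Phi}b\rangle ,
\]
where we may take $b$ supported in that neighborhood. Thus the division \eqref{eq-divide} applies to all of $b$, with symbol estimates in $(\eta,\la)$.

By \eqref{eq-Y1}, $|e^{-i\Phi}|=e^{-\la Y_1}\leq e^{-\la h}$ in $M$. So \eqref{eq-bdry} gives, for any $N'$,
\[
\big|\big(K_j(\la)e^{-\la r}F\big)^{\wedge}(\eta)\big|\leq C|\zeta|^{-N'}\|e^{-\la h}u\|_{L^2(V\cap M)} .
\]
Here $K_j(\la)$ is a row of pseudodifferential operators with parameter \cite[Section 9]{Sh}. Its principal symbol at $(0,\zeta_0)$ is a nonzero multiple of $(1,i\tau(\theta_j))$. Finitely many such rows form a system that is overdetermined elliptic with parameter near $x=0$.

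Apply a left parametrix, whose remainder is smoothing and $O(\la^{-\infty})$. For a cutoff $\chi$ equal to one near $0$, we obtain
\begin{equation}\label{eq-E}
E(\la):=\|\chi e^{-\la r}F\|_{H^2\times H^2}\leq C\la^{-3}\big(\|e^{-\la h}u\|_{L^2(V\cap M)}+\|e^{-\la r}F\|_{L^2(V\cap\mcs_0)}\big).
\end{equation}

\textbf{Step 3: Absorption.} Both $t$ and $h$ increase along future $g_P$-causal curves in $V$. Integrate the energy identity over $t\geq0$ with the weight $e^{-2\la h}$. For smooth $v$ supported in $V$ and large $\la$, this gives the standard inequality
\[
\|e^{-\la h}v\|_{L^2(M)}\leq C\|e^{-\la h}Pv\|_{L^2(M)}+C\la\sum_{|j|\leq1}\|e^{-\la r}\p^jv\|_{L^2(\mcs_0)} .
\]
Take $v=\chi'u$, where $\chi'=1$ near the origin and $\chi=1$ near $\supp\chi'\cap\mcs_0$. By \eqref{eq-hpos}, $h\geq c_1>0$ on the part of $V\cap\supp w$ where $\chi'$ is not locally one. So the parenthesis in \eqref{eq-E} is at most $C\la^2E(\la)+Ce^{-c_1\la}$.

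Hence $E(\la)\leq e^{-c_1\la}$ for large $\la$. This forces $\chi F=0$ where $r<c_1$, contradicting $\gamma(0)\in\supp F$.
\end{proof}

\section{The local uniqueness: luminal waves}\label{sec-lum}
Now the rays near $\gamma$ stay close to the wave front up to time $T$, and the argument cannot be localized at $\gamma(0)$. We first invert the transform on the limiting plane wave. No equation is needed for this.

\begin{lemma}\label{lm-model}
Let $a_0(t)$ be smooth and nonvanishing. Let $W$ be a distribution on $\mbr^{1+n}$ supported in $0\leq t\leq T$, such that $e^{-\mu z_1}W$ is tempered for some $\mu>0$. If
\[
X_0W(y,\theta):=\int a_0(t)W(t,y+d(t,\theta))\,dt=0\quad\text{on }\mbr^n\times\mbr^{n-1},
\]
then $W=0$.
\end{lemma}
\begin{proof}
Let $\hat V(t,\eta)$ be the Fourier transform in $z$ of $V=a_0e^{-\mu z_1}W$, and put $\varsigma=\sigma-i\mu$. For each fixed $\theta$, take the Fourier transform in $y$ of $e^{-\mu y_1}X_0W$. We get
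\begin{equation}\label{eq-model}
\langle\hat V,\psi(\eta)e^{i\Psi}\rangle=0,\qquad \Psi=\tfrac12\varsigma B(t)\theta\cdot\theta-B(t)\theta\cdot\xi ,
\end{equation}
for all $\psi\in C_0^\infty(\mbr^n)$ and all real $\theta$.

We claim that \eqref{eq-model} remains true when $\theta$ is replaced by any smooth function $\theta(\eta)$ with values in $\mathbb C^{n-1}$. Indeed, differentiate \eqref{eq-model} at $\theta=0$ to order $j$, replace $\psi$ by $\psi\,\theta(\eta)^j/j!$, and sum over the multi-indices $j$. Since $e^{i\Psi}$ is entire in $\theta$, the Taylor series converges in $C^\infty$ on compact sets.

Since $\operatorname{Im}\varsigma=-\mu\neq0$, we may take $\theta(\eta)=\xi/\varsigma+(2\ell/\varsigma)^{1/2}e_1$ for any real $\ell$. Then
\[
\Psi=\ell B_{11}(t)-\frac{B(t)\xi\cdot\xi}{2\varsigma}.
\]
So the compactly supported distribution $t\mapsto\langle e^{-iB(t)\xi\cdot\xi/2\varsigma}\hat V(t,\cdot),\psi\rangle$ annihilates all the functions $e^{i\ell B_{11}(t)}$. Because $B_{11}'>0$, it is zero. Thus $\hat V=0$.
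\end{proof}

\begin{prop}\label{prop-lum}
If $P$ is luminal, then $Xu$ does not vanish in any neighborhood of $\gamma$.
\end{prop}
\begin{proof}
Suppose that $Xu=0$ near $\gamma$. After multiplying $P$ by a positive function, we may assume that its principal symbol is \eqref{eq-metric}.

\textbf{Step 1: Rescaling.} Take $\chi^\flat\in C_0^\infty(U)$ equal to one near $0$, and put $w^\flat=\chi^\flat(x)w$. Then
\[
Pw^\flat=\chi^\flat Pw+[P,\chi^\flat]w .
\]
By \eqref{eq-contact} and compactness, the commutator term is supported in $r\geq c_1$ for some $c_1>0$. Fix an integer $k\geq2$ so large that $w^\flat\in H^{1-k}$, and that $\chi^\flat F^0$ and $\chi^\flat F^T$ have finite $\|\cdot\|_{1/2-k}$ norm.

Extend the coefficients of $P$ to $\mbr^{1+n}$ by composing them with a smooth map into a compact subset of the tube. We take this map to have bounded derivatives and to be the identity near $[0,T]\times\supp\chi^\flat$. The form \eqref{eq-metric} is preserved.

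Let $w_\eps(t,z)=w^\flat(t,\delta_\eps z)$, and let $P_\eps$ be $\eps^2P$ written in the variables $(t,z)$. Its principal symbol is \eqref{eq-peps} with $x_0=0$. The first order terms $\p_r,\p_{x'},\p_t$ become $\p_{z_1},\eps\p_{z'},\eps^2\p_t$. So the coefficients of $P_\eps$ are bounded with all derivatives, uniformly in $\eps$. For $h=t+z_1$ we have $p_\eps(dh)\leq-2$. Hence Lemma \ref{lm-energy} applies with $\mu$ and $C$ independent of small $\eps$. Since $t$ is bounded on the supports,
\begin{equation}\label{eq-weighted}
\|e^{-\mu z_1}w_\eps\|_{H^{1-k}_\ul}\leq C\|e^{-\mu z_1}P_\eps w_\eps\|_{H^{-k}_\ul}.
\end{equation}

Write $P_\eps w_\eps=G_\eps+R_\eps$, where $R_\eps$ comes from the commutator. The term $G_\eps$ has the form \eqref{eq-source}, with coefficients $F_\eps^{t_*}(z)=\eps^2(\chi^\flat F^{t_*})(\delta_\eps z)$ for $t_*=0,T$. The dilation changes Sobolev norms by at most a power of $\eps$, so
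\begin{equation}\label{eq-R}
\|e^{-\mu z_1}R_\eps\|_{H^{-k}_\ul}\leq C\eps^{-C}e^{-\mu c_1/\eps^2}.
\end{equation}

\textbf{Step 2: Choice of the center.} Let $P_0$ be the limit of $P_\eps$, and let $a_0(t)=a(t,\gamma)$. By Lemma \ref{lm-V}, Proposition \ref{prop-micro} applies to $(\Gamma_0,a_0,P_0)$ at both $t=0$ and $t=T$. Let $\chi$ be a cutoff, equal to one near $0$, that serves at both ends. Define
\[
L_\eps=\sup\big\{e^{-\mu z_1}\|\chi(\cdot-z)F_\eps^{t_*}\|_{1/2-k}:\ z\in\mbr^n,\ t_*\in\{0,T\}\big\}.
\]
This is finite, because the supports are compact. By the trace theorem and a partition of unity,
\begin{equation}\label{eq-G}
\|e^{-\mu z_1}G_\eps\|_{H^{-k}_\ul}\leq CL_\eps .
\end{equation}

For any $\delta>0$, some component of $\chi^\flat F^0$ pairs nontrivially with a test function supported in $|x|<\delta$. In the $z$ variables, the support of this test function is covered by $O(\eps^{-n-1})$ translates of the interior of $\{\chi=1\}$. On all of them $z_1\leq\delta\eps^{-2}+C$. So $1\leq C_\delta\eps^{-C}e^{\mu\delta/\eps^2}L_\eps$. As $\delta$ is arbitrary,
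\begin{equation}\label{eq-lower}
\liminf_{\eps\to0}\ \eps^2\log L_\eps\geq0 .
\end{equation}
In particular, \eqref{eq-R} is $o(L_\eps)$. Then \eqref{eq-weighted} and \eqref{eq-G} give
\begin{equation}\label{eq-bound}
\|e^{-\mu z_1}w_\eps\|_{H^{1-k}_\ul}\leq CL_\eps .
\end{equation}

Choose $(z_\eps,t_*)$ at which at least half of the supremum $L_\eps$ is attained. Passing to a sequence $\eps\to0$, we may assume that $t_*$ is fixed. We claim that $x_\eps=\delta_\eps z_\eps$ tends to $0$. On the one hand,
\[
L_\eps\leq C\eps^{-C}e^{-\mu r(x_\eps)/\eps^2},
\]
so $\limsup r(x_\eps)\leq0$ by \eqref{eq-lower}. On the other hand, $x_\eps$ lies within $O(\eps)$ of the projection of $\supp w^\flat$ to $U$. By \eqref{eq-contact}, $r>0$ on this compact set except at $0$. The claim follows.

\textbf{Step 3: Passage to the limit.} Put
\[
W_\eps(t,z)=L_\eps^{-1}e^{-\mu(z_\eps)_1}w_\eps(t,z+z_\eps).
\]
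By \eqref{eq-bound}, $e^{-\mu z_1}W_\eps$ is bounded in $H^{1-k}_\ul$. By Rellich's theorem, a subsequence of $W_\eps$ converges in $H^{-k}_\loc$ to some $W$. The limit is supported in $0\leq t\leq T$, and $e^{-\mu z_1}W$ is tempered.

We are now in the situation of Lemma \ref{lm-limit} with $x_0=x_\eps\to0$. The rescaled rays, weights and operators converge in $C^\infty$ on compact sets to $(\Gamma_0,a_0,P_0)$. Let $X_\eps$ be the rescaled transform.

Fix a compact set of parameters $(y,\theta)$. In the original variables, the corresponding rays converge to $\gamma$. So for small $\eps$ they lie where $\chi^\flat=1$, and $X_\eps W_\eps=0$ on this set. Passing to the limit against test functions gives $X_0W=0$. Hence $W=0$ by Lemma \ref{lm-model}.

Likewise, on any fixed compact set and for small $\eps$, $W_\eps$ satisfies an equation of the form \eqref{eq-source}. By the choice of $z_\eps$, its coefficients at $t=t_*$, multiplied by $\chi$, have $\|\cdot\|_{1/2-k}$ norm at least $1/2$. The uniform version of Proposition \ref{prop-micro}, with $s=1/2-k$ and $N=k$, gives
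\[
\tfrac12\leq C\|\chi_2W_\eps\|_{H^{-k}}\longrightarrow C\|\chi_2W\|_{H^{-k}}=0 .
\]
This is a contradiction.
\end{proof}

\section{The stable determination}\label{sec-stable}
\begin{proof}[Proof of Theorem \ref{thm-supp}]
Let $A=\supp f$. By hypothesis, $q\notin J^+(A)$. If $\mcb$ met $J^+(A)$, Lemma \ref{lm-contact} would give a ray $\gamma$ ending in $\mcb$. Then $Xu=0$ near $\gamma$, contrary to Proposition \ref{prop-sub} or \ref{prop-lum}. So $\mcb\cap J^+(A)=\emptyset$. Hence $J^-(\mcb)$ does not meet $J^+(A)$, which contains $\supp w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-any}]
For $y\in\mck$, Lemma \ref{lm-contact} with $A=\{y\}$ and $\mcb=\mcs_T$ gives a ray from $y$ with adapted coordinates. By Lemma \ref{lm-V}, Proposition \ref{prop-micro} applies near $y$. Cover $\mck$ by finitely many of the resulting neighborhoods. For $N$ large, the last term in \eqref{eq-micro} is bounded by $C\|f\|_{\mcn^{s'}}$. So for all $s,s'$,
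\begin{equation}\label{eq-fredholm}
\|f\|_{\mcn^s}\leq C\|Xu\|_{H^{s+2}}+C\|f\|_{\mcn^{s'}},\qquad f\in\mcn^{s'}(\mck).
\end{equation}
Thus the kernel consists of smooth data. The inclusion $\mcn^s(\mck)\subset\mcn^{s'}(\mck)$ is compact for $s'<s$, so the kernel is finite dimensional.

We remove the last term in the usual way, as in \cite{VW}. Suppose that \eqref{eq-main} fails on a closed complement of the kernel. Then this complement contains a sequence with $\|f^j\|_{\mcn^s}=1$ and $\|Xu^j\|_{H^{s+2}}\to0$. A subsequence converges weakly in $\mcn^s$, and strongly in $\mcn^{s'}$ for $s'<s$. Its limit lies in both the complement and the kernel. It is nonzero by \eqref{eq-fredholm}, which is impossible.

On Minkowski space with $a=1$, parametrize the rays as $(t,y+tv)$ with $|v|=1$. The Fourier transform of $Xw$ in $y$ is $\hat w(-v\cdot\eta,\eta)$. If $Xw=0$, then $\hat w$ vanishes on the open cone $|\tau|<|\eta|$. Since $w$ has compact support, $\hat w$ is analytic, and $w=0$.
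\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $q\in\mcs_T\setminus J^+(\mck)$ and apply Theorem \ref{thm-supp} with $\mcb=\mcs_T$. If $Xu=0$, then $u=0$ in $J^-(\mcs_T)\cap M=M$. So the kernel in Theorem \ref{thm-any} is trivial, and \eqref{eq-main} follows. Finally, $J^+(\mck)\cap\mcs_T$ is compact, so it cannot be all of $\mcs_T$ if $\Sigma$ is not compact.
\end{proof}

\section{Spacetimes without conjugate points}\label{sec-conj}
Proposition \ref{prop-micro} uses the rays that cross a wave. To prove Theorem \ref{thm-sharp} we use those that accompany it. We average over angles of size $|\eta|^{-1/2}$, the usual scale for wave packets \cite{CF}.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Put $\ell=s+1+(n-1)/4$. By Theorem \ref{thm-main} and the compactness argument above, it suffices to prove
\begin{equation}\label{eq-sharp}
\|f\|_{\mcn^s}\leq C\|Xu\|_{H^\ell}+C\|f\|_{\mcn^{s-1/2}} .
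\end{equation}
Fix $y_0\in\mck$ and a nonzero null covector $(\tau_0,\eta_0)$ at $y_0$. We construct a row $K=(K^0,K^1)\in\Psi^0\times\Psi^1$ with two properties. Its principal symbol at $(y_0,\eta_0)$ is a nonzero multiple of $(1,i\tau_0)$, and $\|KF\|_{H^s}$ is bounded by the right side of \eqref{eq-sharp}.

The condition on the symbol does not depend on the coordinates $(t,x)$, since it describes the leading part of the pairing of $Pw$ with an exponential whose phase has differential $(\tau_0,\eta_0)$. Each $\eta_0$ has two distinct null lifts. So finitely many of these rows form an overdetermined elliptic system over $\mck$, and \eqref{eq-sharp} follows.

\textbf{Step 1: The phase.} Let $\gamma$ be the ray determined by $(\tau_0,\eta_0)$. By continuity, for small $\delta>0$ no point of $\gamma([0,T])$ is conjugate to $\gamma(-\delta)$. So the section of the light cone of $\gamma(-\delta)$ by $\mcs_0$ has no focal point there, and it yields adapted coordinates. In these coordinates we may take $(\tau_0,\eta_0)=\pm dr$.

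For $\eta$ in a small cone around $\eta_0$, let $\theta_\eta=\xi/\sigma$ and
\[
\phi(t,x,\eta)=\Phi(t,x,\theta_\eta,\eta).
\]
This function equals $x\cdot\eta$ at $t=0$ and is constant along the rays with initial covector $\eta$. So it solves $p(d_{t,x}\phi)=0$. By \eqref{eq-gauss} we have $\p_\eta\phi=Y(t,x,\theta_\eta)$, and
\[
\Phi=\phi-\tfrac12\sigma\,H(t,x,\theta,\theta_\eta)(\theta-\theta_\eta)\cdot(\theta-\theta_\eta),\qquad H(t,0,0,0)=B(t),
\]
with a smooth matrix $H$. In particular, $\p_x\p_\eta\phi$ is invertible. Let $e\in S^j$ be supported near $(x,\eta)=(0,\eta_0)$. The Sobolev continuity of Fourier integral operators of graph type \cite[Section 25.3]{Ho4} gives, uniformly in $t$,
\begin{equation}\label{eq-fio}
\Big\|\langle\eta\rangle^{s'}\int e^{-i\phi}e(t,x,\eta)v(x)\,dx\Big\|_{L^2}\leq C\|v\|_{H^{s'+j}} .
\end{equation}

\textbf{Step 2: The average.} Let $\psi\in C_0^\infty(\mbr^{n-1})$ be a function to be chosen. Take $\chi_0$ and $m$ as in \eqref{eq-Sj}, with $m$ supported where $|\eta|$ is large, and define
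\[
S(\eta)=m(\eta)\iint e^{-iy\cdot\eta}\chi_0(y)\,\psi\big(|\sigma|^{1/2}(\theta-\theta_\eta)\big)Xu(y,\theta)\,dy\,d\theta .
\]
Use Parseval's formula in $\theta$, with dual variable $\theta^*$, and then the Cauchy--Schwarz inequality. Since
\[
\int\langle(\eta,\theta^*)\rangle^{-2\ell}\,|\sigma|^{-(n-1)}\,|\hat\psi(|\sigma|^{-1/2}\theta^*)|^2\,d\theta^*\leq C|\eta|^{-2\ell-(n-1)/2}
\]
and $\ell+(n-1)/4=s+(n+1)/2$, we obtain
\begin{equation}\label{eq-S}
\|\langle\eta\rangle^{s+(n+1)/2}S\|_{L^2}\leq C\|Xu\|_{H^\ell}.
\end{equation}

On the other hand, substitute $y=Y(t,x,\theta)$ and $\theta=\theta_\eta+|\sigma|^{-1/2}\omega$. This gives $S=\langle w,e^{-i\phi}b\rangle$, where
\[
b=m(\eta)|\sigma|^{-(n-1)/2}\int e^{\pm iH\omega\cdot\omega/2}\,\chi_0(Y)\,a(t,Y,\theta)\,|\det\p_xY|\,\psi(\omega)\,d\omega .
\]
The integral is a smooth function of $(t,x,\theta_\eta,|\sigma|^{-1/2})$. So $b=mb_0+b_1$, where $b_0$ is homogeneous of degree $-(n-1)/2$ and $b_1\in S^{-n/2}$. Moreover,
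\[
b_0(t,0,\eta_0)=a(t,\gamma)\int e^{\pm iB(t)\omega\cdot\omega/2}\psi(\omega)\,d\omega .
\]

\textbf{Step 3: Reduction to the initial surface.} Use \eqref{eq-wkb} with the phase $\phi$. The first term vanishes. The principal part of $\mathcal L$ is a nonzero multiple of the derivative along the rays $\Gamma(\cdot,y,\theta_\eta)$. Solve
\[
\mathcal L\sfc=b_0,\qquad \sfc|_{t=T}=0 .
\]
Then $\sfc$ is homogeneous of degree $-(n+1)/2$ and supported on the rays from $\supp\chi_0$, and
\[
S=m\langle Pw,e^{-i\phi}\sfc\rangle+\langle w,e^{-i\phi}(b_1-mP^t\sfc)\rangle .
\]

We measure the terms in the norm of \eqref{eq-S}. By \eqref{eq-fio}, the second term is at most
\[
C\sup_t\|u(t)\|_{H^{s+1/2}}\leq C\|f\|_{\mcn^{s-1/2}}.
\]
In the first term, the contribution of $t=T$ is $-m\int e^{-i\phi}\,\p_t\sfc\,F_1^T\,dx$, because $\sfc$ vanishes there. This is at most $C\|u(T)\|_{H^s}$, which is of lower order still.

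The contribution of $t=0$ has the form \eqref{eq-bdry}. Multiplied by $\langle\eta\rangle^{(n+1)/2}$, it is the Fourier transform of $KF$ for a row $K$ that satisfies the required bound. The principal symbol of $K$ at $(0,\eta_0)$ is $\sfc(0,0,\eta_0)(1,i\tau_0)$.

It remains to choose $\psi$. Solving the transport equation along $\gamma$, we find
\[
\sfc(0,0,\eta_0)=\int\psi(\omega)G(\omega)\,d\omega,\qquad G(\omega)=\int_0^T\varrho(t)e^{\pm iB(t)\omega\cdot\omega/2}\,dt ,
\]
where $\varrho$ is smooth, nowhere zero and independent of $\psi$. Since $B_{11}'>0$, the function $\la\mapsto G(\sqrt\la\,e_1)$, $\la>0$, is the restriction of the Fourier transform of a nonzero compactly supported measure. By analyticity, $G\not\equiv0$. We take $\psi$ with $\int\psi G\neq0$.
\end{proof}

\section{Examples}\label{sec-ex}
In the first three examples $a=1$. When we discuss exponents, we take $s\geq0$.

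\begin{example}\label{ex-flat}
Let $P=\p_t^2-c^2\Delta$ on Minkowski space. Take $f_1=e^{i\la y_1}\chi(y)$ with $0\neq\chi\in C_0^\infty$, and $f_2=0$. Then $\|f\|_{\mcn^s}\asymp\la^{s+1}$, and
\[
\widehat{Xu}(\eta,v)=\hat f_1(\eta)\int_0^Te^{itv\cdot\eta}\cos(ct|\eta|)\,dt .
\]
The derivatives of order $j$ in $v$ of the integral are bounded by
\[
C\langle\eta\rangle^j\sum_\pm\langle v\cdot\eta\pm c|\eta|\rangle^{-1}.
\]
For $c=1$ and large $\eta$, the square of the $L^2(\mathbb S^{n-1})$ norm of the sum is at most
\[
C\int_0^\pi\langle|\eta|\omega^2\rangle^{-2}\omega^{n-2}\,d\omega\leq C|\eta|^{-2\nu}\log|\eta| .
\]
So $\|Xu\|_{H^j}\leq C\la^{j-\nu}\log\la$ for integers $j\geq0$, and by interpolation for all $j\geq0$. Thus the exponent in Theorem \ref{thm-sharp} cannot be lowered. For $c>1$ the sum is $O(|\eta|^{-1})$, so the exponent $s+2$ in Theorem \ref{thm-any} is optimal as well.
\end{example}

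\begin{example}\label{ex-sphere}
Let $\Sigma$ be the round sphere $\mathbb S^3$, with $g=-dt^2+g_\Sigma$, $P=\p_t^2-\Delta+1$ and $T=2\pi$. The solutions are spanned by $e^{\pm i(l+1)t}Y_l$, where $Y_l$ is a spherical harmonic of degree $l$. On a great circle, $Y_l$ is a trigonometric polynomial of degree at most $l$. So $Xu=0$ for every solution; compare the cyclic models in \cite{Gu}. Hence the condition $\mcs_T\not\subset J^+(\mck)$ cannot be dropped, however small the ball $\mck$ is.
\end{example}

\begin{example}\label{ex-conj}
Let $z$ be the first coordinate on $\mathbb S^3\subset\mathbb C^2$. Remove a point where $z=0$, and give the remaining manifold $\Sigma$ a complete metric that is round on $|z|>1/2$. Define $g$, $P$ and $T$ as in Example \ref{ex-sphere}. Theorem \ref{thm-main} applies. Let
\[
v_l=\chi(|z|)\,e^{it}(e^{it}z)^l,
\]
where $\chi$ is supported in $|z|>0.9$ and equals one near $|z|=1$. Then $Pv_l=O(l^{-\infty})$. So the solution $u_l$ with the same Cauchy data $f^l$ differs from $v_l$ by $O(l^{-\infty})$ in $C^\infty$. Also $\|f^l\|_{\mcn^s}\asymp l^{s+1}\|z^l\|_{L^2}$, and $\|z^l\|_{L^2}\asymp l^{-1/2}$.

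Along a geodesic in the round region, $z=\alpha e^{it}+\beta e^{-it}$ with constants $\alpha,\beta$. Suppose that a ray meets $|z|>0.9$ with $|\alpha|<0.1$. Then it stays in $|z|>0.7$ and runs once around a great circle. By Example \ref{ex-sphere}, $Xv_l=O(l^{-\infty})$ on such rays, with all derivatives.

On the other rays, $|\frac d{dt}(e^{it}z)|=2|\alpha|\geq0.2$ on $\supp\chi$. One integration by parts in $t$ gains a factor $l^{-1}$, while each derivative on $\mcc$ costs a factor $l$. The geodesic flow preserves the Liouville measure, so
\[
\|Xu_l\|_{H^j}\leq Cl^{j-1}\|z^l\|_{L^2}
\]
for integers $j\geq0$, and by interpolation for all $j\geq0$. Thus $s+2$ is the best exponent in Theorem \ref{thm-main} for $n=3$. In particular, the hypothesis on conjugate points in Theorem \ref{thm-sharp} is needed.
\end{example}

\begin{example}\label{ex-fast}
Let $\Sigma$ be the flat torus $(\mbr/2\pi\mathbb Z)^n$, with $T=1$ and $P=\p_t^2-c^2\Delta$. Take $u=\varphi(x_1-ct)$, where $\varphi\neq0$ is smooth and real, has mean zero, and is supported in $|x_1|\leq1$. With $\mck=\{|x_1|\leq1\}$ we have $\mcs_T\not\subset J^+(\mck)$.

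Let $X_1$ be the unweighted transform. As $c\to\infty$, we have $X_1u=O(1/c)$ uniformly, while $X_1(u^2)$ stays bounded below. As in Boman's construction \cite{Bo}, we adjust the weight to the function:
\[
a(t,\gamma)=1-u(\gamma(t))\,\frac{X_1u(\gamma)}{X_1(u^2)(\gamma)} .
\]
For large $c$ this weight is smooth and positive, and $Xu=0$. So Theorem \ref{thm-main} fails for waves faster than light, and the kernel in Theorem \ref{thm-any} can be nontrivial.
\end{example}

\end{document}
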